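# Signed Coleman maps over every ramified $\mathbb Z_p$-extension of a $p$-adic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei constructed even and odd Coleman maps for modular forms with $a_p=0$ over Lubin–Tate extensions of height one. We construct them over every ramified $\mathbb Z_p$-extension of every finite extension of $\mathbb Q_p$, for every prime, weight and critical twist. They take values in bounded functions on a boundary annulus of the disc of characters. We show that this ring cannot in general be replaced by the Iwasawa algebra. As an application, we determine the shape of the growth of Selmer ranks in every $\mathbb Z_p$-extension of every number field.

## 1. Introduction

### 1.1. Known results

Let $f$ be a newform of weight $k\ge2$ and level prime to $p$, with $a_p=0$.

* For elliptic curves, Kobayashi [Ko] constructed signed Coleman maps over the cyclotomic tower of $\mathbb Q_p$. Iovita–Pollack [IP] and Kim [Ki] treated Lubin–Tate and relative Lubin–Tate towers of height one.
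* Lei [Le] extended the height-one construction to all weights, for odd $p$. He described the kernels when $p\ge k-1$ and the uniformiser lies in $p(1+p\mathbb Z_p)$.
* Wach modules give Coleman maps for all crystalline representations over the cyclotomic tower of an unramified field [LLZ1, LLZ2]. There is also a two-variable version for modular forms [BL].

All these towers are abelian over $\mathbb Q_p$. Beyond them, I know of results for two kinds of tower.

* For anticyclotomic towers of quadratic fields there are Rubin's conjecture [Ru], its proof [BKO], and the local sign decomposition [BKNO]. These rely on self-duality in rank two.
* For the cyclotomic tower of a ramified field, Lei–Zerbes [LZ] defined signed local conditions. Certain mildly ramified fields are studied in [FM, FL].

### 1.2. New results

Let $p$ be any prime. Let $V_f$ be the representation attached to $f$, with Hodge–Tate weights $0,1-k$, over a finite extension $L/\mathbb Q_p$ with ring of integers $\mathcal O$.

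Let $\Gamma\cong\mathbb Z_p$ have generator $\gamma$. Put $\Lambda=\mathbb Z_p[[\Gamma]]=\mathbb Z_p[[Y]]$, where $Y=\gamma-1$, and
$$\Lambda^\dagger=\Big\{\sum_{i\in\mathbb Z}a_iY^i:\ a_i\in\mathbb Z_p,\ \ v_p(a_i)+\rho i\to\infty\text{ as }i\to-\infty\text{ for some }\rho>0\Big\}.$$
This is a discrete valuation ring, flat over $\Lambda$, with uniformiser $p$ and residue field $\mathbb F_p((Y))$. A subscript $\mathcal O$ denotes extension of coefficients. The field $\mathcal E=L\otimes_{\mathbb Z_p}\Lambda^\dagger$ is the bounded Robba ring.

The letter $\theta$ denotes a finite-order character of $\Gamma$. If its order is $p^n$, its *sign* is $(-1)^n$. "Almost all" means all but finitely many. Each $a\in\mathcal E$ has a value $a(\theta)$ at $Y=\theta(\gamma)-1$ for almost all $\theta$.

Let $K/\mathbb Q_p$ have degree $d$, and let $\kappa:G_K\to\Gamma$ be a continuous homomorphism. For a stable $\mathcal O$-lattice $T$ in an $L$-linear representation $V$, put
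$$\mathbf T=T\otimes_{\mathbb Z_p}\Lambda(\kappa^{-1}),\qquad \mathbf H=H^1(K,\mathbf T),\qquad \mathbf H^\dagger=\mathcal E\otimes_{\Lambda_{\mathcal O}}\mathbf H .$$
If $\kappa$ is onto and cuts out $K_\infty=\bigcup K_n$, then $\mathbf H=\varprojlim H^1(K_n,T)$. Let $V_\theta$ be $V\otimes_LL(\theta)$ twisted by $(\theta\circ\kappa)^{-1}$. A class $z\in\mathbf H$ specialises to $z_\theta\in H^1(K,V_\theta)$.

**Theorem A.** *Let $V=V_f(j)$ with $1\le j\le k-1$, and let $T$ be a $G_{\mathbb Q_p}$-stable lattice. Let $K/\mathbb Q_p$ be any finite extension and let $\kappa$ be nontrivial on inertia.*

1. *There is a unique decomposition $\mathbf H^\dagger=U^+\oplus U^-$ such that $U^\pm$ specialises to $H^1_f(K,V_\theta)$ for almost all $\theta$ of sign $\pm$. Both summands have dimension $d$.*
2. *There are $\Lambda_{\mathcal O}$-linear maps $\mathrm{Col}^\pm:\mathbf H\to(\Lambda^\dagger_{\mathcal O})^d$ whose images generate the target, with the following property. For almost all $\theta$ of sign $\pm$ there is an isomorphism $\tau_\theta:L(\theta)^d\to\mathrm{Fil}^0D_{\rm dR}(V_\theta)$ such that*
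$$\exp^*(z_\theta)=\tau_\theta\big(\mathrm{Col}^\pm(z)(\theta)\big)\qquad\text{for all }z\in\mathbf H.$$
3. *A class $z$ lies in $\ker\mathrm{Col}^\pm$ if and only if $z_\theta\in H^1_f$ for almost all $\theta$ of sign $\pm$. It suffices that this hold for infinitely many such $\theta$.*
4. *Let $p$ be odd. For a suitable lattice $T$, the map*
$$\mathrm{Col}^+\oplus\mathrm{Col}^-:\Lambda^\dagger\otimes_\Lambda\mathbf H\to(\Lambda_{\mathcal O}^\dagger)^{2d}$$
*is an isomorphism. Every $T$ is suitable if $V|_{G_{\mathbb Q_p}}$ is residually irreducible.*

The theorem covers all $\mathbb Z_p$-extensions inside Lubin–Tate extensions of any height, and it allows wildly ramified $K$. Property (2) determines $\mathrm{Col}^\pm$ up to $\mathrm{GL}_d(\mathcal E)$. So over the first layer of a height-one tower, these are Lei's maps up to that ambiguity and the labelling of the signs.

**Corollary B.** *Let $\mathcal K_\infty/\mathcal K$ be any $\mathbb Z_p$-extension of any number field, and let $V$ be as above. There are integers $r^\pm\ge0$ such that $\dim_{L(\theta)}H^1_f(\mathcal K,V_\theta)=r^\pm$ for almost all $\theta$ of sign $\pm$. In particular, if $E/\mathbb Q$ has good reduction at $p$ and $a_p=0$, then for all large $n$ with $(-1)^n=\pm1$,*
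$$\operatorname{corank}\mathrm{Sel}_{p^\infty}(E/\mathcal K_n)-\operatorname{corank}\mathrm{Sel}_{p^\infty}(E/\mathcal K_{n-1})=r^\pm(p^n-p^{n-1}).$$

The corresponding results in [IP, Prop. 7.1] and [Le] assume that $p$ splits completely in $\mathcal K$.

In height one the Coleman maps have coefficients in $\Lambda_{\mathcal O}[1/p]$. Theorem A uses the larger ring $\Lambda_{\mathcal O}^\dagger$, and so says nothing about finitely many $\theta$. Some enlargement is unavoidable.

**Theorem C.** *Let $p$ be odd, let $V=V_pE$ with $E$ as above, and take the cyclotomic $\mathbb Z_p$-extension of $K=\mathbb Q_p(\mu_p,\sqrt{\zeta_p-1})$. Then $\ker\mathrm{Col}^\pm$ has $\Lambda$-rank at most $d/2$. Hence no $\Lambda$-linear map $\mathbf H\to\Lambda[1/p]^d$ has the interpolation property in Theorem A(2).*

### 1.3. Method and credit

The main step is Theorem 5.1. It gives a Coleman isomorphism for *every* $p$-adic representation, and a reciprocity law for every de Rham one. For the cyclotomic tower it is essentially Fontaine's map $1-\varphi:D^{\psi=1}\to D^{\psi=0}$, as studied by Cherbonnier–Colmez [CC1, CC2] and Colmez [Co2].

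For a general tower, we find a substitute for the cyclotomic element $1+\pi$ in the field of norms (§3). We lift the resulting decomposition to overconvergent Witt vectors using the graph transform of hyperbolic dynamics (§4). Lemma 4.1 is the usual Tate–Sen argument [Ta, BC].

Two preprints conflict with statements proved here. Neither is used.

* Proposition 4.4 produces non-constant locally analytic overconvergent Witt vectors for every ramified $\mathbb Z_p$-extension, after a finite base change. The preprint [Po] asserts that there are none for the anticyclotomic extension of $\mathbb Q_{p^2}$. I have not located the source of the discrepancy, and §§3–4 are therefore written out in full.
* For $p\equiv3\pmod 4$ and $p>3$, the tower in Theorem C is, up to unramified base change, one for which [FL] asserts $\Lambda$-valued Coleman maps. That construction treats an $e'$-th root of $(1-X^{e'})^p-1$ as an integral power series. For $e'\ge2$ no such series exists, because this polynomial has simple zeros in the open unit disc.

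## 2. Preliminaries

### 2.1. Specialisation

The following facts are standard. Let $G$ be the absolute Galois group of an $\ell$-adic field, or the Galois group of a number field with ramification restricted to a finite set containing the primes above $p$. The modules $H^i(G,\mathbf T)$ are finitely generated over $\Lambda$. The long exact sequence for the minimal polynomial of $\theta(\gamma)-1$ therefore gives
$$H^1(G,\mathbf T)\otimes_{\Lambda_{\mathcal O},\theta}L(\theta)\cong H^1(G,V_\theta)\quad\text{for almost all }\theta .$$

Suppose that $[K:\mathbb Q_p]=d$ and $\kappa\neq1$. Then $H^0(K,\mathbf T)=H^0(K,\mathbf T/p)=0$. By local duality and the Euler characteristic formula, $H^2(K,\mathbf T)$ is finitely generated over $\mathbb Z_p$, and $\mathbf H$ has $\Lambda$-rank $d\cdot\operatorname{rank}_{\mathbb Z_p}T$. Since $\mathbf H$ has no $p$-torsion, $\Lambda^\dagger\otimes\mathbf H$ is free of that rank.

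A nonzero element of $\mathcal E$ is invertible, so its value is nonzero at almost all $\theta$. Thus a basis of $\mathbf H^\dagger$ specialises to a basis of $H^1(K,V_\theta)$ for almost all $\theta$. Likewise, a subspace $U$ specialises to a subspace $U_\theta$ of the same dimension. Extending a basis of $U$ to one of $\mathbf H^\dagger$ shows that
$$z\in U\iff z_\theta\in U_\theta\text{ for infinitely many }\theta.\tag{2.1}$$

### 2.2. The field of norms

Let $K_\infty/K$ be a totally ramified $\mathbb Z_p$-extension with group $\Gamma$. Put $H=G_{K_\infty}$ and $\gamma_n=\gamma^{p^n}$. Let $e$ be the absolute ramification index of $K$, and put
$$c=\frac{ep}{p-1}.$$
We use the following results of Wintenberger [Wi, 2.1.3, 3.2.3, 3.3.4, 4.3.4].

The field of norms $F=k_K((\pi))$ carries an action of $\Gamma$, and $F^\times=\varprojlim K_n^\times$. It embeds equivariantly in the tilt $\mathbb C_p^\flat$. Its normalised valuation extends to $v(x)=e\,v_p(x^\sharp)$. Its completed perfection is $\widetilde F=(\mathbb C_p^\flat)^H$, and $H$ is the absolute Galois group of $\widetilde F$.

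Put $i_n=v(\gamma_n\pi/\pi-1)$. Then $i_n-i_{n-1}=p^n(b_n-b_{n-1})$, where $b_0<b_1<\cdots$ are the upper ramification breaks of $K_\infty/K$. By class field theory, $b_n-b_{n-1}=e$ for large $n$ [Ta, §3.1]. Hence
$$i_n=cp^n+\text{constant}\qquad(n\gg0).\tag{2.2}$$

### 2.3. Overconvergent Witt vectors

For $s\ge1$ put
$$R^s=\Big\{\sum_{i\ge0}p^i[x_i]\in W(\mathbb C_p^\flat):v(x_i)+is\to\infty\Big\},\qquad w_s=\min_i\,\big(v(x_i)+is\big).$$
This is a ring, complete for the valuation $w_s$, on which $G_K$ acts continuously by isometries [Co1, §5; BC, §4.2]. For $s\le s'$ we have $R^s\subset R^{s'}$ and $w_s\le w_{s'}$. We extend $w_s$ to $R^s\otimes_{\mathbb Z_p}T$ coordinatewise. Directly from the definition,
$$y\in p\,(R^1\otimes T)\ \Longrightarrow\ w_s(y)\ge w_1(y)+s-1.\tag{2.3}$$

### 2.4. Slope decompositions

An additive map $A$ between ultrametrically valued groups has *shift $\ge a$* if $w(Ax)\ge w(x)+a$ for all $x$. It is *bounded* if this holds for some $a$.

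A *slope decomposition* for an operator $X$ on $\mathcal M$ is an $X$-stable decomposition $\mathcal M=\mathcal M_+\oplus\mathcal M_0\oplus\mathcal M_-$, with bounded projections, such that:

* on $\mathcal M_+$, $X$ has shift $\ge c+1$;
* on $\mathcal M_0$, $X$ is bijective and $w(Xx)=w(x)+c$;
* on $\mathcal M_-$, $X$ is bijective and $X^{-1}$ has shift $\ge-c/p$.

**Lemma 2.1.** *A bounded additive map that commutes with $X$ respects slope decompositions.*

*Proof.* Let $A$ be a component of the map between summands of different types. If the source precedes the target in the order $+,0,-$, write $A=X^{-m}AX^m$. Otherwise write $A=X^mAX^{-m}$. In both cases the resulting lower bound for the shift tends to infinity with $m$. So $A=0$. ∎

## 3. The decomposition in characteristic $p$

**Lemma 3.1.** *In the setting of §2.2, suppose $\mu_p\subset K$. There is $u\in F\smallsetminus F^p$ such that $q_n=\gamma_n(u)/u$ lies in $F^p$ for all $n$, and $v(q_n-1)=cp^n$ for large $n$.*

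*Proof.* Let $\chi_n\in H^1(K_n,\mathbb Z/p)$ be the character of $\Gamma^{p^n}$ that sends $\gamma_n$ to $1$. Corestriction is dual to the transfer, and the transfer $\Gamma^{p^n}\to\Gamma^{p^{n+1}}$ is the $p$-th power map. So $\mathrm{cor}(\chi_{n+1})=\chi_n$.

Identify $\mathbb Z/p$ with $\mu_p$. By Kummer theory, $(\chi_n)$ is a nonzero $\Gamma$-invariant element of
$$\varprojlim K_n^\times/K_n^{\times p}=F^\times/F^{\times p}.$$
This equality holds because the unit groups are compact and a norm-compatible system of uniformisers splits off the valuations. Let $u$ represent the element. Then $u\notin F^p$ and $q_n\in F^p$.

Since $u'=du/d\pi\ne0$, Taylor expansion and (2.2) give, for large $n$,
$$v(q_n-1)=i_n+1+v(u'/u)=cp^n+c'$$
with $c'$ constant.

For $x\in F^p$ we have $v(\gamma_nx-x)\ge v(x)+pi_n$. Apply this to $x=q_n-1$. For large $n$ and every $a$ it gives
$$v(\gamma_n^aq_n-q_n)\ge v(q_n-1)+pi_n>p\,v(q_n-1).$$
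Since $q_{n+1}=\prod_{a=0}^{p-1}\gamma_n^a(q_n)$, it follows that $v(q_{n+1}-1)=v(q_n^p-1)=p\,v(q_n-1)$. Hence $c'=0$. ∎

Call $(K,\kappa,T)$ *standard* if:

* $\kappa$ is onto and $K_\infty/K$ is totally ramified;
* $G_K$ acts trivially on $\bar T=T/pT$;
* there is $u\in F\smallsetminus F^p$ such that $q=\gamma(u)/u$ lies in $F^p$ and $v(q-1)=c<pi_0$.

If $\kappa$ is ramified, the triple becomes standard after replacing $K$ by a finite Galois extension $K'$ and $\Gamma$ by $\kappa(G_{K'})$. To see this, adjoin $\mu_p$ and the field cut out by $\bar T$, and then pass to a high layer of the tower. In a totally ramified tower, passing to $K_n$ leaves $(F,v)$ unchanged and replaces $(\gamma,c,i_0)$ by $(\gamma_n,cp^n,i_n)$. So Lemma 3.1 and (2.2) give the last condition.

**Until the end of §5, the triple is standard and $T$ is otherwise arbitrary.** Put $h=\operatorname{rank}_{\mathbb Z_p}T$. Write $X$ for the Galois operator $\gamma-1$, to distinguish it from the variable $Y$.

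We have $F=\bigoplus_{a=0}^{p-1}u^aF^p$, and each summand is $\Gamma$-stable. On $F^p$, the operator $X$ has shift $\ge pi_0\ge c+1$. For $1\le a\le p-1$ and $x\in F^p$,
$$X(u^ax)=u^a\big((q^a-1)x+q^aXx\big).$$
The first term dominates. So $X$ is bijective on $u^aF^p$ and raises valuations by exactly $c$. Consequently $X$ is bijective on
$$F_{m,a}=(u^aF^p)^{1/p^m}\qquad(m\ge0,\ 1\le a\le p-1)$$
and raises valuations there by exactly $c/p^m$.

The projections $F\to u^aF^p$ are $F^p$-linear, so they have shift $\ge-C_0$ for some $C_0\ge0$. Those of $F^{1/p^m}=F^{1/p^{m-1}}\oplus\bigoplus_aF_{m,a}$ then have shift $\ge-C_0/p^m$. These losses sum to at most $C=2C_0$. Therefore $\widetilde F$ is the completed direct sum of $F^p$ and the $F_{m,a}$. The least valuation $v'(x)$ of a component of $x$ satisfies
$$v(x)-C\le v'(x)\le v(x).$$

Put $\bar M=\widetilde F\otimes\bar T=\widetilde F^h$. We have obtained a slope decomposition of $(\bar M,v')$:
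$$\bar M_+=(F^p)^h,\qquad\bar N=\bar M_0=\bigoplus_aF_{0,a}^h,\qquad\bar M_-=\widehat{\bigoplus_{m\ge1,\,a}}F_{m,a}^h .$$

Choose a monomial topological $\mathbb F_p$-basis of each copy of $F^p$ and of $F_{m,a}$. Together these form a family $(x_\alpha)$. Put $\nu_\alpha=v(x_\alpha)$. Each $x\in\bar M$ is uniquely a convergent sum $\sum a_\alpha x_\alpha$ with $a_\alpha\in\mathbb F_p$, and $v'(x)=\min_{a_\alpha\ne0}\nu_\alpha$.

Let $I$ be the set of $\alpha$ with $x_\alpha\in\bar N$ and $0\le\nu_\alpha<c$. The integer $c=v(q-1)$ is divisible by $p$, and the valuations in $u^aF^p$ form a coset of $p\mathbb Z$. Hence
$$|I|=h(p-1)[k_K:\mathbb F_p]\,c/p=hd .$$
On $\bar N$, the operator $X$ is bijective and raises $v'$ by exactly $c$. So $(x_\alpha)_{\alpha\in I}$ is an orthogonal basis of $\bar N$ over $\mathbb F_p((X))$, where $X$ is given valuation $c$.

## 4. Lifting the decomposition

**Lemma 4.1.** *Every continuous cocycle $H\to T$ is the coboundary of some $m\in R^1\otimes T$ with $w_1(m)\ge-1/2$.*

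*Proof.* Let $z:H\to R^1\otimes T$ be a continuous cocycle with $w_1(z)\ge a$. Choose an open normal subgroup $H'$ on which $w_1(z)\ge a+2$. Let $\tau$ run over representatives of $H/H'$.

Choose $\beta\in(\mathbb C_p^\flat)^{H'}$ with $\sum\tau\beta=1$. After taking $p$-power roots, we may assume $-1/2\le v(\beta)\le0$. Then $\sum\tau[\beta]-1$ lies in $p[\beta]W(\mathcal O_{\mathbb C_p^\flat})$, so it has $w_1\ge1/2$. Thus $\eta=[\beta]/\sum\tau[\beta]$ lies in $(R^1)^{H'}$ and satisfies $\sum\tau\eta=1$ and $w_1(\eta)\ge-1/2$.

Put $m=-\sum\tau(\eta)z(\tau)$. Then $w_1(m)\ge a-1/2$, and the cocycle identity gives $w_1(z-\partial m)\ge a+1$. Start with $a=0$, iterate, and sum. ∎

Put $M^s=(R^s\otimes T)^H$. Let $t_1,\dots,t_h$ be a basis of $T$. Apply the lemma to the cocycles $\sigma\mapsto(\sigma-1)t_l/p$. This gives $H$-invariant vectors $f_l=t_l-pm_l$ with $w_1(f_l-t_l)\ge1/2$. They form an orthonormal basis of $R^s\otimes T$ for every $s\ge1$.

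Hence $M^s=\bigoplus_l(R^s)^Hf_l$ and $M^s/p=\bar M$. For $x=(x^{(l)})\in\bar M$ put $[x]=\sum_l[x^{(l)}]f_l$.

Fix $s_0=C+c+2$ and assume $s\ge s_0$.

**Lemma 4.2.** *Every $y\in M^s$ is uniquely a sum $\sum a_\alpha[x_\alpha]$ with $a_\alpha\in\mathbb Z_p$ and $s\,v_p(a_\alpha)+\nu_\alpha\to\infty$. The quantity $w_s'(y)=\min_\alpha(s\,v_p(a_\alpha)+\nu_\alpha)$ satisfies $w_s-C\le w_s'\le w_s$.*

*Proof.* Let $\mathcal D$ be the module of such families $a=(a_\alpha)$. It is complete for $w_s'$. Let $\Phi:\mathcal D\to M^s$ be the summation map.

For $x\in\bar M$, let $\langle x\rangle\in\mathcal D$ be its family of coordinates, lifted to $\{0,\dots,p-1\}$. Both $\Phi\langle x\rangle$ and $[x]$ reduce to $x$ and have $w_1\ge v'(x)$. By (2.3), their difference has $w_s\ge v'(x)+s-1$.

Digit expansions and Teichmüller expansions give a bijection of sets
$$\Psi:\mathcal D\to M^s,\qquad\sum_ip^i\langle y_i\rangle\mapsto\sum_ip^i[y_i].$$
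It satisfies
$$w_s'(a)\le w_s(\Psi a)\le w_s'(a)+C,\qquad w_s(\Phi a-\Psi a)\ge w_s'(a)+s-1 .$$
Since $s-1>C$, we get $w_s(\Phi a)=w_s(\Psi a)$. This proves injectivity and the inequalities.

Also $w_s(y-\Phi\Psi^{-1}y)\ge w_s(y)+s-1-C$ for all $y\in M^s$. Surjectivity follows by successive approximation. ∎

**Lemma 4.3.** *Let $X=(X_{ij})$ act on an orthogonal sum $\mathcal M_1\oplus\mathcal M_2$ of complete valued $\mathbb Z_p$-modules, and let $a>b$. Suppose that $X_{11},X_{12},X_{21}$ have shift $\ge a$, and that $X_{22}$ has an inverse of shift $\ge-b$. Then an isometric automorphism conjugates $X$ to*
$$(X_{11}+X_{12}P)\oplus(X_{22}+X_{21}Q),$$
*where $P:\mathcal M_1\to\mathcal M_2$ and $Q:\mathcal M_2\to\mathcal M_1$ have shift $\ge a-b$.*

*Proof.* The graphs of $P$ and $Q$ are $X$-stable exactly when
$$P=X_{22}^{-1}(PX_{11}+PX_{12}P-X_{21}),\qquad Q=(X_{11}Q+X_{12}-QX_{21}Q)X_{22}^{-1}.$$
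Each right-hand side preserves the complete space of linear maps of shift $\ge a-b$. It also raises the shift of differences by at least $a-b$. So both equations have solutions. The required isometry is $\begin{pmatrix}1&Q\\P&1\end{pmatrix}$. ∎

**Proposition 4.4.** *The module $(M^s,w'_s)$ has an orthogonal slope decomposition $M^s=M^s_+\oplus N^s\oplus M^s_-$.*

*Proof.* Let $\mathcal D_+,\mathcal D_0,\mathcal D_-$ be the closed spans of the $[x_\alpha]$ with $x_\alpha$ in $\bar M_+,\bar N,\bar M_-$ respectively. Define a continuous $\mathbb Z_p$-linear operator by
$$X_0[x_\alpha]=\Phi\langle Xx_\alpha\rangle.$$
It preserves the three blocks, and has shift $\ge c+1$, $\ge c$ and $\ge0$ on them.

On $\mathcal D_0\oplus\mathcal D_-$ define likewise $X_1[x_\alpha]=\Phi\langle X^{-1}x_\alpha\rangle$. It has shift $\ge-c$ on $\mathcal D_0$ and shift $\ge-c/p$ on $\mathcal D_-$.

The matrix entries of $X_0X_1-1$ and $X_1X_0-1$ are divisible by $p$. The entry from $\alpha$ to $\alpha'$ vanishes unless $\nu_{\alpha'}\ge\nu_\alpha-c$. So both operators have shift $\ge s-c>0$. Hence $X_0$ is bijective on $\mathcal D_0$ and on $\mathcal D_-$, with inverses of shift $\ge-c$ and $\ge-c/p$. Thus the three blocks form a slope decomposition for $X_0$.

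The element $(X-X_0)[x_\alpha]$ has $w_1\ge\nu_\alpha$ and vanishes modulo $p$. By (2.3) and Lemma 4.2, the operator $X-X_0$ has shift
$$\ge s-1-C\ge c+1$$
for $w_s'$.

Apply Lemma 4.3 to $(\mathcal D_+\oplus\mathcal D_0)\oplus\mathcal D_-$ with $(a,b)=(c,c/p)$. Then apply it to $\mathcal D_+\oplus\mathcal D_0$ with $(a,b)=(c+1,c)$. This conjugates $X$ isometrically to a block-diagonal operator that differs from $X_0$ by a map of shift $\ge c+1$. Such a perturbation preserves the three slope conditions. ∎

By Lemma 2.1, these decompositions are compatible with the inclusions $M^s\subset M^{s'}$, with reduction modulo $p$, and with the action of $\mathcal O$. Write $\mathrm{pr}$ for the projection to the middle summand, and put $N=\bigcup_sN^s$. Then $N/pN=\bar N$.

Let $\Lambda^s\subset\Lambda^\dagger$ be the ring of series with $s\,v_p(a_i)+ci\to\infty$ as $i\to-\infty$. Give it the valuation $\min_i(s\,v_p(a_i)+ci)$. It acts continuously on $N^s$, with $Y$ acting as $X$. So $N$ is a module over $\Lambda^\dagger=\bigcup_s\Lambda^s$.

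**Proposition 4.5.** *$N$ is free of rank $hd$ over $\Lambda^\dagger$.*

*Proof.* For $\alpha\in I$ put $y_\alpha=\mathrm{pr}[x_\alpha]$. It reduces to $x_\alpha$, and $w_s'(y_\alpha)\ge\nu_\alpha$. The $y_\alpha$ are independent, because their reductions are independent and $N$ has no $p$-torsion.

Let $y\in N^s$. Its reduction has $v'\ge w_s'(y)$. Expand the reduction in the orthogonal basis $(x_\alpha)_{\alpha\in I}$, and lift the coefficients digitwise to $a_{\alpha,0}\in\Lambda[1/Y]$. Each $a_{\alpha,0}$ has valuation at least $w_s'(y)-\nu_\alpha$. So
$$y=\sum_\alpha a_{\alpha,0}\,y_\alpha+py'\qquad\text{with } y'\in N^s,\quad w'_s(py')\ge w_s'(y).$$
Iterating gives
$$y=\sum_\alpha\Big(\sum_{i<m}p^ia_{\alpha,i}\Big)y_\alpha+p^my^{(m)},$$
where the $p^ia_{\alpha,i}$ are bounded in $\Lambda^s$ and the $p^my^{(m)}$ are bounded in $N^s$. Replacing $s$ by $s+1$ raises their valuations by at least $i$ and $m$ respectively. So the series converge in $\Lambda^{s+1}$ and the remainder tends to zero. Thus the $y_\alpha$ generate $N$. ∎

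## 5. The Coleman isomorphism and the reciprocity law

**Theorem 5.1.** *There is a $\Lambda_{\mathcal O}$-linear map $\mathcal C:\mathbf H\to N^{s_0}$ with the following properties.*

1. *It induces an isomorphism $\Lambda^\dagger\otimes_\Lambda\mathbf H\cong N$.*
2. *Suppose $V$ is de Rham. Let $\theta$ have order $p^n$, with $s=ep^n\ge s_0$. Then the map $\lambda_\theta:M^s\to\mathrm{Fil}^0D_{\rm dR}(V_\theta)$ defined below satisfies*
$$\exp^*(z_\theta)=\lambda_\theta(\mathcal Cz),\qquad\lambda_\theta(ay)=a(\theta)\lambda_\theta(y)$$
*for $z\in\mathbf H$, $a\in\Lambda^s$ and $y\in N^s$.*

*Construction of $\mathcal C$.* If $G_K$ acts on a module $A$, let it act on $A[[Y]]$ by $g^\star=g\otimes\kappa(g)^{-1}$. Thus $\mathbf T=T[[Y]]$. On $H$-invariants,
$$\gamma^\star-1=(1+Y)^{-1}(X-Y).$$
For a series $b=\sum b_iY^i$ with bounded coefficients in $M^{s_0}$, put
$$\mathrm{ev}(b)=\sum_iX^i\,\mathrm{pr}(b_i)\in N^{s_0}.$$
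The sum converges because $c>0$. The map $\mathrm{ev}$ is $\Lambda_{\mathcal O}$-linear, and it kills $(\gamma^\star-1)b$ for every bounded $b$.

Let $z:G_K\to T[[Y]]$ be a continuous cocycle. Apply Lemma 4.1 to each coefficient of $z|_H$. This gives a bounded series $m\in(R^1\otimes T)[[Y]]$ with $z=\partial m$ on $H$. The cocycle $z-\partial m$ then factors through $\Gamma$ and has $H$-invariant values. Put
$$b=(z-\partial m)(\gamma),\qquad\mathcal C(z)=\mathrm{ev}(b).$$
Changing $m$ changes $b$ by $\gamma^\star-1$ applied to a bounded $H$-invariant series. Changing $z$ by a coboundary can be absorbed into $m$. So $\mathcal C$ is well defined and linear.

*Proof of (1).* Both modules are free of rank $hd$, so it suffices to prove surjectivity modulo $p$.

The same construction defines $\bar{\mathcal C}:H^1(K,\bar T[[Y]])\to\bar N$, compatibly with $\mathcal C$. Here a bounded $m$ exists by additive Hilbert 90, followed by taking $p$-power roots of its coefficients. The cokernel of $\mathbf H\to H^1(K,\bar T[[Y]])$ is the finite group $H^2(K,\mathbf T)[p]$, which is killed by a power of $Y$. So it suffices to show that the image of $\bar{\mathcal C}$ spans $\bar N$ over $\mathbb F_p((Y))$. We may assume $\bar T=\mathbb F_p$.

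Let $y\in\bar N$ with $v(y)>0$. Let $\varphi$ be the $p$-th power map, acting on series coefficientwise. Put
$$x=\sum_{t\ge0}\varphi^t(y),\qquad a=\sum_{i\ge0}(X^{-i-1}y)\,Y^i .$$
Then $(1-\varphi)x=y=(X-Y)a$ and $\mathrm{pr}(x)=y$.

Choose $m'\in\mathbb C_p^\flat[[Y]]$ with $(1-\varphi)m'=a$. Let $\beta$ be the continuous cocycle of $\Gamma$ in the pro-$p$ module $\mathcal O_F[[Y]]$ with $\beta(\gamma)=(1+Y)^{-1}x$. Put $z=\partial m'-\beta$. Then $(1-\varphi)z$ is a continuous cocycle of $\Gamma$ that vanishes at $\gamma$, so it is zero. Hence $z$ has values in $\mathbb F_p[[Y]]$.

Choose integers $n_i\ge1$ such that $m_i=\varphi^{-n_i}(m_i')$ has valuation $\ge-1$. Then $m=\sum m_iY^i$ is bounded, and $z=\partial m$ on $H$. Moreover,
$$m_i-m_i'=\sum_{t=1}^{n_i}\varphi^{-t}(X^{-i-1}y)\in\bar M_- .$$
Now $b=(\gamma^\star-1)(m'-m)-(1+Y)^{-1}x$. Applying $\mathrm{pr}$ coefficientwise gives $-(1+Y)^{-1}y$. So $\bar{\mathcal C}(z)=-\gamma^{-1}y$. These elements span $\bar N$.

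*Definition of $\lambda_\theta$.* By Kato [Ka, Ch. II, §1.2], cup product with $\log\chi_{\rm cyc}$ is an isomorphism
$$\mathrm{Fil}^0D_{\rm dR}(V_\theta)\cong H^1(K,B_{\rm dR}^+\otimes V_\theta).$$
Under it, $\exp^*$ is the map induced by $V_\theta\to B_{\rm dR}^+\otimes V_\theta$. By Tate's vanishing theorem, we may replace $B_{\rm dR}^+$ by the Banach algebra $B=B_{\rm dR}^+/\mathrm{Fil}^r$ for a large $r$.

Consider the usual equivariant ring homomorphism
$$\iota_n:R^s\to B,\qquad\sum p^i[x_i]\mapsto\sum p^i[x_i^{1/p^n}].$$
Let $B^\circ\subset B$ be the subring generated by $W(\mathcal O_{\mathbb C_p^\flat})$ and the nilpotent element $[p^\flat]/p-1$. It is a bounded open lattice in which $[p^\flat]/p$ is a unit. Since $s=ep^n$, the inequality $w_s(x)\ge ts$ with $t\in\mathbb Z$ implies $\iota_n(x)\in p^tB^\circ$. So $\iota_n$ is bounded when the valuation of $B$ is scaled to give $p$ valuation $s$.

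Put $W=(B\otimes V_\theta)^H$, and define $\lambda_\theta$ to be the composite
$$M^s\xrightarrow{\ \iota_n\otimes1\ }W\to W/(\gamma-1)W=H^1(\Gamma,W)\hookrightarrow H^1(K,B\otimes V_\theta)\cong\mathrm{Fil}^0D_{\rm dR}(V_\theta).$$
The image of the bounded operator $\gamma-1$ has finite codimension in the Banach space $W$. By the open mapping theorem it is closed. Therefore $\lambda_\theta$ is bounded.

*Proof of (2).* Put $\zeta=\theta(\gamma)$. The twist in $V_\theta$ gives $\lambda_\theta(Xy)=(\zeta-1)\lambda_\theta(y)$. In our scaling, $\zeta-1$ has valuation
$$\frac{ep^n}{p^{n-1}(p-1)}=c .$$
So the target, with $X$ acting as $\zeta-1$, is entirely of type $0$. By Lemma 2.1, $\lambda_\theta=\lambda_\theta\circ\mathrm{pr}$. Continuity gives $\lambda_\theta(ay)=a(\theta)\lambda_\theta(y)$ on $N^s$.

The map $\sum m_iY^i\mapsto\sum\iota_n(m_i)(\zeta-1)^i$, from bounded series to $B\otimes V_\theta$, is $G_K$-equivariant. So in $B\otimes V_\theta$, the cocycle $z_\theta$ is cohomologous to the cocycle of $\Gamma$ with value $\sum\iota_n(b_i)(\zeta-1)^i$ at $\gamma$. Hence
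$$\exp^*(z_\theta)=\sum_i(\zeta-1)^i\lambda_\theta(b_i)=\lambda_\theta\Big(\sum_iX^i\mathrm{pr}(b_i)\Big)=\lambda_\theta(\mathcal Cz).\qquad∎$$

## 6. Proof of Theorem A

**An involution.** Let $D$ be the crystalline module of $V=V_f(j)$ over $\mathbb Q_p$. The only proper nonzero step of its filtration is the line $\mathrm{Fil}^0D=L\omega$. Since $a_p=0$, the operator $\varphi^2$ is a scalar. Weak admissibility then shows that $\omega$ is not an eigenvector of $\varphi$.

Define $S_0\omega=\omega$ and $S_0\varphi(\omega)=-\varphi(\omega)$. Then $S_0$ preserves the filtration and anticommutes with $\varphi$.

Choose $\delta\in W(\mathbb F_{p^2})^\times$ with $\varphi(\delta)=-\delta$. For $p=2$, take $\delta=\sqrt{-3}$. The operator $\delta\otimes S_0$ on $B_{\rm cris}\otimes D$ commutes with $\varphi$ and preserves the filtration. So it restricts to an automorphism $J$ of $V=\mathrm{Fil}^0(B_{\rm cris}\otimes D)^{\varphi=1}$. We have
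$$J^2=\delta^2\in\mathbb Z_p^\times,\qquad gJg^{-1}=\frac{g(\delta)}{\delta}J=\pm J\quad(g\in G_{\mathbb Q_p}).$$
Therefore $S=\delta^{-1}\otimes J$ is a Galois-equivariant involution of $W(\mathbb F_{p^2})\otimes V$. On $B_{\rm dR}\otimes V=B_{\rm dR}\otimes D$ it induces $1\otimes S_0$. In particular, it acts as the identity on $\mathrm{Fil}^0D_{\rm dR}(V_\theta)$, which lies in $\bar K\otimes\mathrm{Fil}^0D\otimes_LL(\theta)$.

Call $T$ *suitable* if $JT=T$. The lattice $T+JT$ is always suitable. In the residually irreducible case, the stable lattice $JT$ is a multiple of $T$, and it equals $T$ because $J^2$ is a unit. Since $\mathbf H^\dagger$ does not depend on $T$, we may assume that $T$ is suitable when proving (1).

**The standard case.** The operator $S$ is bounded on $M^s$ and commutes with $X$. By Lemma 2.1 it preserves $N$. Transport it to $\Lambda^\dagger\otimes\mathbf H$ by Theorem 5.1(1).

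Since $\iota_n(\delta)=(-1)^n\delta$, we have $\iota_nS=(-1)^nS\iota_n$. Hence $\lambda_\theta S=(-1)^n\lambda_\theta$. By Theorem 5.1(2), for each $z\in\mathbf H^\dagger$ and almost all $\theta$,
$$\exp^*\big((Sz)_\theta\big)=\operatorname{sign}(\theta)\exp^*(z_\theta).$$
Put $U^\pm=\ker(S\pm1)$, so that $\mathbf H^\dagger=U^+\oplus U^-$. Then $U^\pm_\theta\subset\ker\exp^*=H^1_g(K,V_\theta)$ for almost all $\theta$ of sign $\pm$.

If $\theta\circ\kappa$ is ramified, then $D_{\rm cris}(V_\theta)=D_{\rm cris}(V_\theta^*(1))=0$. By [BK, Prop. 3.8 and Cor. 3.8.4], we then have $H^1_g=H^1_f$, of dimension $\dim D_{\rm dR}(V_\theta)/\mathrm{Fil}^0=d$.

Thus $\dim U^\pm\le d$. The two dimensions sum to $2d$. So both equal $d$, and $U^\pm_\theta=H^1_f(K,V_\theta)$ for almost all $\theta$ of sign $\pm$.

**Descent.** Choose a Galois extension $K'/K$, with finite group $G$, over which the triple is standard. Let $\Gamma'=\kappa(G_{K'})=\Gamma^{p^a}$ and $\Lambda'=\mathbb Z_p[[\Gamma']]$. Then
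$$H^1(K',\mathbf T)=\Lambda\otimes_{\Lambda'}H^1(K',T\otimes\Lambda'(\kappa^{-1})).$$
The inclusion $\Lambda'\subset\Lambda$ extends to the overconvergent rings, compatibly with evaluation at characters. A character of order $p^n$ with $n\ge a$ restricts to one of order $p^{n-a}$. Extend scalars, and interchange the labels if $a$ is odd. This gives the decomposition in (1) for $H^1(K',\mathbf T)$.

The group $G$ acts $\mathcal E$-linearly, commutes with specialisation, and preserves each $H^1_f(K',V_\theta)$. By (2.1) it preserves both summands. Applying the idempotent $|G|^{-1}\sum_{g\in G}g$ gives (1) over $K$. Uniqueness follows from (2.1).

**The maps.** The image of $\Lambda^\dagger\otimes\mathbf H$ in $\mathbf H^\dagger/U^\pm$ is free of rank $d$ over the discrete valuation ring $\Lambda_{\mathcal O}^\dagger$. Choose a basis, and let $\mathrm{Col}^\pm$ be the coordinate map.

For almost all $\theta$ of sign $\pm$, both its specialisation and $\exp^*$ map $H^1(K,V_\theta)$ onto a $d$-dimensional space with kernel $H^1_f$. This proves (2). Statement (3) follows from (2.1).

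Finally, let $p$ be odd and $T$ suitable. The projectors $(1\pm S)/2$ preserve $\Lambda^\dagger\otimes H^1(K',\mathbf T)$ and commute with $G$. Since $H^0(K',\mathbf T)=0$ and $\Lambda^\dagger$ is flat, the $G$-invariants of this module are $\Lambda^\dagger\otimes\mathbf H$. So $\Lambda^\dagger\otimes\mathbf H$ is the direct sum of its intersections with $U^+$ and $U^-$. This proves (4). ∎

## 7. Proof of Corollary B

Let $\Sigma$ consist of the infinite places and the places dividing $p$ or the level of $f$. We claim that for each finite $v\in\Sigma$ there are subspaces $U_v^\pm$ of $\mathbf H_v^\dagger=\mathcal E\otimes H^1(\mathcal K_v,\mathbf T)$ that specialise to $H^1_f(\mathcal K_v,V_\theta)$ for almost all $\theta$ of sign $\pm$. Let $\kappa_v$ be the local homomorphism to $\Gamma$.

* If $\kappa_v=1$, take $\mathcal E\otimes H^1_f(\mathcal K_v,V)$.
* If $v\nmid p$ and $\kappa_v\ne1$, then $H^0$ and $H^2$ of $V_\theta$ vanish for almost all $\theta$. Hence so does $H^1$, and we take $0$.
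* If $v\mid p$ and $\kappa_v$ is ramified, use Theorem A.

It remains to treat $v\mid p$ with $\kappa_v$ unramified and nontrivial. By Lang's theorem and successive approximation, there is $\Omega\in W(\bar{\mathbb F}_p)[[Y]]^\times$ with $g(\Omega)=\kappa_v(g)^{-1}\Omega$.

Multiplication by $\Omega$ turns a cocycle in $\mathbf T$ into a series $\sum z_iY^i$ of uniformly bounded continuous cocycles in $B\otimes V$. The coboundaries are the image of a bounded map and have finite codimension in the Banach space of cocycles, so they are closed. Hence the classes of the $z_i$ are bounded. We obtain a $\Lambda_{\mathcal O}$-linear map
$$H^1(\mathcal K_v,\mathbf T)\to\Lambda\otimes H^1(\mathcal K_v,B\otimes V).$$
Its specialisation at $\theta$ is $\exp^*$ followed by the isomorphism induced by $\Omega(\theta)$. So the specialisation has kernel $H^1_g$. This equals $H^1_f$ for almost all $\theta$, since $D_{\rm cris}(V_\theta^*(1))^{\varphi=1}=0$ for almost all $\theta$. Take $U_v^+=U_v^-$ to be the kernel of the map over $\mathcal E$. This proves the claim.

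For almost all $\theta$ of sign $\pm$, the space $H^1_f(\mathcal K,V_\theta)$ is now the kernel of the specialisation of
$$\mathcal E\otimes H^1(G_{\mathcal K,\Sigma},\mathbf T)\longrightarrow\bigoplus_v\mathbf H^\dagger_v/U_v^\pm .$$
A matrix over $\mathcal E$ keeps its rank at almost all $\theta$. So we may take $r^\pm$ to be the dimension of the kernel of this map.

For $V=V_pE$, the corank of $\mathrm{Sel}_{p^\infty}(E/\mathcal K_n)$ is $\sum_{\theta^{p^n}=1}\dim H^1_f(\mathcal K,V_\theta)$. The formula follows. ∎

## 8. Proof of Theorem C

We use classical cyclotomic $(\varphi,\Gamma)$-modules. Let $\mathcal R$ be the Robba ring over $\mathbb Q_p$ in a variable $\pi$, with $\varphi(\pi)=(1+\pi)^p-1$. Let $\mathcal R^b$ be its bounded subring.

Since $K(\mu_{p^n})=\mathbb Q_p(\mu_{p^n},\sqrt{\zeta_{p^n}-1})$, the overconvergent ring of $K$ is $\mathcal R^b[y]$, where
$$y^2=\pi,\qquad\varphi(y)=y^p\big(\varphi(\pi)/\pi^p\big)^{1/2}.$$
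The nontrivial automorphism of $K/\mathbb Q_p(\mu_p)$ sends $y$ to $-y$.

Put $v_1=\omega$ and $v_2=\varphi(\omega)$. Here $\varphi^2=-1/p$ on $D$. For $x\in\mathcal R[y]$ and large $n$, let $x(n)\in K(\mu_{p^n})$ be the constant term of $\varphi^{-n}(x)$. This is the value of $x$ at a point above $\pi=\zeta_{p^n}-1$. We use three known facts.

* $\mathbf H[1/p]=D_K^\dagger(V)^{\psi=1}$ [CC2, Thm. II.1.3 and Prop. III.3.2].
* $D_K^\dagger(V)$ has basis $\ell_1v_1,\ell_2v_2$ over $\mathcal R^b[y]$. Here $\ell_1$ and $\ell_2$ are the products of $\Phi_{p^m}(1+\pi)/p$ over odd and even $m\ge1$ respectively [LZ, §3.1].
* If $z=x_1v_1+x_2v_2$ is fixed by $\psi$, then for large $n$ its image $z_n\in H^1(K(\mu_{p^n}),V)$ satisfies $\exp^*(z_n)=p^{-n}\sum_ix_i(n)\varphi^{-n}(v_i)$ [CC2, Thm. IV.2.1]. Also, $(\varphi\psi x)(n)$ is $1/p$ times the trace of $x(n)$ to $K(\mu_{p^{n-1}})$ [LZ, §4.1].

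Let $z\in\ker\mathrm{Col}^\pm$ be anti-invariant under $\mathrm{Gal}(K/\mathbb Q_p(\mu_p))$. We show that $z=0$.

We have $x_1,x_2\in y\mathcal R$. The equation $\psi z=z$ says that $\psi x_2=x_1$ and $\psi x_1=-x_2/p$. Put $a_i=(1-\varphi\psi)x_i$. Since $(1-\varphi\psi)z\in D_K^\dagger(V)$, we have $a_i\in y\ell_i\mathcal R^b$.

By Theorem A(3) and the third fact, $a_1(n)=a_2(n)=0$ for all large $n$ of one parity. One of the $\ell_i$ is nonzero at all these points. For that $i$, the bounded function $a_i/(y\ell_i)$ has infinitely many zeros approaching the boundary, so $a_i=0$. Writing $x=x_i=yg$, we obtain
$$x=\varphi\psi(x),\qquad\psi^2x=-x/p.\tag{8.1}$$

Put $\rho_0=1/(p-1)$. For any $g_1\in\mathcal R$,
$$\psi(yg_1)=y\,\psi\Big(g_1\,\pi^{(1-p)/2}\big(\varphi(\pi)/\pi^p\big)^{-1/2}\Big).$$
The square root converges on $0<v_p(\pi)<\rho_0$. So if $g_1$ converges on $0<v_p(\pi)<\rho$, then $\psi(yg_1)/y$ converges on $0<v_p(\pi)<p\min(\rho,\rho_0)$. Iterating the second equation of (8.1) shows that $g$ converges on $0<v_p(\pi)<p\rho_0$.

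By the first equation of (8.1), $x^2=\pi g^2$ lies in $\varphi(\mathcal R)$. So near the boundary,
$$\pi\,g(\pi)^2=\pi'\,g(\pi')^2,\qquad\text{where }\pi'=\zeta_p(1+\pi)-1 .$$
Both sides are analytic on the open unit disc with the two closed discs $v_p(\pi)\ge p\rho_0$ and $v_p(\pi')\ge p\rho_0$ removed. This domain is connected. So the identity also holds on the annulus $\rho_0<v_p(\pi)<p\rho_0$.

On that annulus, $\pi'=(\zeta_p-1)\big(1+\zeta_p\pi/(\zeta_p-1)\big)$ is a square over $\mathbb C_p$. If $g\ne0$, the valuation polygon of the right side has even slopes and that of the left side has odd slopes. This is impossible. So $x_i=0$, and the relations between $x_1$ and $x_2$ give $z=0$.

By Theorem A(3), $\ker\mathrm{Col}^\pm$ is stable under $\mathrm{Gal}(K/\mathbb Q_p(\mu_p))$. We have shown that it has no anti-invariant part, so it comes from $\mathbb Q_p(\mu_p)$. By Theorem A for that field, its rank is at most $p-1=d/2$.

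A linear map $\mathbf H\to\Lambda[1/p]^d$ has kernel of rank at least $d$. If it had the interpolation property, this kernel would lie in $\ker\mathrm{Col}^\pm$ by Theorem A(3), a contradiction. ∎
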